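# A short proof of the low-temperature large deviation principle for Lennard-Jones chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, König, Schmidt and Theil proved that the Gibbs measures of an infinite and a semi-infinite Lennard-Jones chain satisfy large deviation principles as the temperature tends to zero. The rate functions are the bulk and surface energies. We give a short, self-contained proof, for finite and infinite interaction range. A Jensen inequality writes the energy as a sum of nonnegative terms, up to a bounded boundary term. One conditioning step then reduces the theorem to Laplace's method in finite dimensions. We also recover the convergence of the surface free energy, and the admissible range of pressures doubles.

## 1. Statement and background

### The model

We use the hypotheses of [1, Theorem 2.4]; numbers in [1] refer to the arXiv version. Let $0<r_0<z_{\min}<z_{\max}<2z_{\min}$, $\alpha_1,\alpha_2>0$ and $s>2$. The pair potential $v$ equals $+\infty$ on $(0,r_0]$, is $C^2$ on $X=(r_0,\infty)$, and tends to $\infty$ as $r\downarrow r_0$. Moreover:

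- **(A1)** $z_{\max}$ is the unique minimizer of $v$, and $v(z_{\max})<0$. The function $v$ is decreasing on $(0,z_{\max})$, and increasing and nonpositive on $(z_{\max},\infty)$.
- **(A2)** $v(r)\ge-\alpha_1r^{-s}$ for all $r>0$, and $v(r)+v(z_{\max})-2\alpha_1\sum_{k\ge2}(kr)^{-s}>0$ for $r<z_{\min}$.
- **(A3)** $v''$ is decreasing on $[z_{\min},z_{\max}]$, and increasing and nonpositive on $[2z_{\min},\infty)$.
- **(A4)** $v''(r)\ge-\alpha_2r^{-s-2}$ on $X$, and $v''(z_{\max})+\sum_{k\ge2}k^2v''(kz_{\min})>0$.

Fix a range $m\in\mathbb N\cup\{\infty\}$ and a pressure $0<p<2p^*$, where $p^*=|v(z_{\max})|/z_{\max}$. Constants $c,C,C_1,C_2$ depend only on these data. The function $v$ is uniformly continuous on $[2r_0,\infty)$, and
$$|v(t)|\le Ck^{-s}\qquad(k\ge2,\ t\ge kr_0).\tag{1}$$

A *window* is a finite set $I$ of consecutive integers with $2\le|I|\le m$. Put $z_I=\sum_{j\in I}z_j$ and $u(r)=pr+v(r)$. A chain of $N$ atoms with spacings $z_1,\dots,z_{N-1}$ has energy
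$$\mathcal E_N(z)=\sum_{j=1}^{N-1}u(z_j)+\sum_{I\subset[1,N-1]}v(z_I).$$
Its Gibbs distribution is $Q_N(\beta)^{-1}e^{-\beta\mathcal E_N(z)}dz$. As $N\to\infty$, its finite-dimensional marginals converge weakly (Lemma 5). The limit seen from the left end is a measure $\nu_\beta$ on $\mathbb R_+^{\mathbb N}$. The limit seen from sites whose distance to both ends diverges is a measure $\mu_\beta$ on $\mathbb R_+^{\mathbb Z}$.

The function $V(r)=pr+\sum_{k=1}^mv(kr)$ has a unique minimizer $a$ (Lemma 2). Put $e_0=V(a)$, and let $\mathbf a$ be the constant sequence with value $a$. For $S\in\{\mathbb N,\mathbb Z\}$ let
$$\mathcal D_0=\{z\in X^S:z_j=a\text{ for all but finitely many }j\},\qquad \mathcal D=\{z\in X^S:z-\mathbf a\in\ell^2\}.$$
On $\mathcal D_0$ define
$$H_S(z)=\sum_{j\in S}\bigl[u(z_j)-u(a)\bigr]+\sum_{I\subset S}\bigl[v(z_I)-v(|I|a)\bigr].\tag{2}$$
The series converges absolutely by (1). Extend $H_S$ to $\mathcal D$ by $\ell^2$-continuity (Lemma 3), and set $H_S=\infty$ on $\mathbb R_+^S\setminus\mathcal D$. In the notation of [1], $H_{\mathbb N}=\overline{\mathcal E}_{\rm surf}$ and $H_{\mathbb Z}=\overline{\mathcal E}_{\rm bulk}$.

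### Results

**Theorem 1.** *As $\beta\to\infty$, the measures $\nu_\beta$ and $\mu_\beta$ satisfy large deviation principles in the product topology, with speed $\beta$ and good rate functions $H_{\mathbb N}-\min H_{\mathbb N}$ and $H_{\mathbb Z}$, respectively.*

**Theorem 2.** *The limits*
$$g(\beta)=-\lim_N\frac{\log Q_N(\beta)}{\beta N},\qquad g_{\rm surf}(\beta)=\lim_N\Bigl(-\frac{\log Q_N(\beta)}{\beta}-Ng(\beta)\Bigr),\qquad e_{\rm surf}=\lim_N(\inf\mathcal E_N-Ne_0)$$
*exist. As $\beta\to\infty$, we have $g(\beta)\to e_0$ and*
$$g_{\rm surf}(\beta)\to e_{\rm surf}=2\min H_{\mathbb N}-pa-\sum_{k=1}^mkv(ka).$$

For $0<p<p^*$, Theorem 1 is the main theorem of Jansen, König, Schmidt and Theil [1, Theorem 2.4], and Theorem 2 is [1, Theorems 2.2(d) and 2.5]. Their separate results on Gaussian approximation and correlations are not treated here.

### Previous work and what is new

To my knowledge, the proof in [1] is the only earlier one. It has three stages:

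1. Coercivity of the energy is obtained by removing and reattaching atoms and comparing with finite ground states. Convergence of those ground states is adapted from Gardner and Radin [2].
2. The measures are described through a Ruelle transfer operator and a mixing estimate.
3. Exponential tightness gives subsequential large deviation principles. Their rate functions are shown to solve a Bellman equation, for which a uniqueness theorem is proved.

Related principles are known for finite alphabets [3], for compact spin spaces with Hölder potentials [4], and for countable Markov shifts [5]. They also use transfer operators, and they do not cover this model.

The proof below replaces these three stages by two steps.

- **Lemma 1** bounds each interaction below by an average of one-spacing terms. The bound holds for *all* configurations and is an equality at $\mathbf a$. It gives coercivity and lower semicontinuity at once, with no information about finite ground states.
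- **Inequality (12)** compares the infinite chain with finitely many finite chains clamped at spacing $a$. Both large deviation bounds follow from it.

The proof of Theorem 1 uses only calculus and basic measure theory. It includes the construction of the measures and of the rate functions.

Several ingredients have precedents. Convexity arguments for equal spacing go back to Ventevogel [6]. A different splitting of the chain energy, for finite range, is due to Schäffner and Schlömerkemper [7]. Lemma 5 is a version of the classical uniqueness argument for bounded boundary energy [8]. The passage from cylinder sets to closed sets is the one in the Dawson–Gärtner theorem [9, §4.6].

## 2. A Jensen inequality

If all spacings are at least $z_{\min}$, concavity of $v$ on $[2z_{\min},\infty)$ gives $v(z_1+\dots+z_k)\ge\frac1k\sum_jv(kz_j)$. We extend this to short spacings, at a cost that the repulsion in (A2) can pay.

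By (A2) and continuity, $v(r)-2\alpha_1\sum_{k\ge2}(kr)^{-s}\ge|v(z_{\max})|$ for $r\le z_{\min}$. The condition $p<2p^*$ says that $|v(z_{\max})|>u(z_{\max})$. So we can fix $b\in(z_{\min},z_{\max})$ with
$$v(r)-2\alpha_1\sum_{k\ge2}(kr)^{-s}>u(z_{\max})\qquad(r\le b).\tag{3}$$
Choose a continuous function $\chi$ with values in $[0,1]$, equal to $0$ on $(0,z_{\min}]$ and to $1$ on $[b,\infty)$. For $k\ge2$ and $r\in X$ put
$$\phi_k(r)=\chi(r)\,v(kr)-(1-\chi(r))\,2\alpha_1(kr)^{-s}.$$
By (A1) and (A2),
$$-2\alpha_1(kr)^{-s}\le\phi_k(r)\le\min\{v(kr),0\}.\tag{4}$$

**Lemma 1.** *For all $k\ge2$ and $z_1,\dots,z_k\in X$,*
$$v(z_1+\dots+z_k)\ge\frac1k\sum_{j=1}^k\phi_k(z_j).$$

*Proof.* Let $k=2$ and $z_1\le z_2$. If $z_1\ge z_{\min}$, use concavity and (4). Otherwise $v(z_1+z_2)\ge-\alpha_1(2z_1)^{-s}=\frac12\phi_2(z_1)$, and $\phi_2(z_2)\le0$.

Let $k\ge3$. On $(0,\infty)$ put
$$w(t)=2\alpha_1\bigl((kz_{\min})^{-s}-t^{-s}\bigr),\qquad\psi=\min\{v,w\}.$$
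The function $w$ is concave, so $\psi$ is concave on $[2z_{\min},\infty)$. For $t\le t_0:=2^{-1/s}kz_{\min}$ we have $w(t)\le-\alpha_1t^{-s}\le v(t)$, so $\psi=w$ is concave on $(0,t_0]$. These intervals overlap, because $t_0>3z_{\min}/\sqrt2>2z_{\min}$. Hence $\psi$ is concave on $(0,\infty)$.

For $r\ge z_{\min}$ we have $w(kr)\ge0\ge\phi_k(r)$. For $r<z_{\min}$ we have $w(kr)\ge-2\alpha_1(kr)^{-s}=\phi_k(r)$. Together with (4), this gives $\psi(kr)\ge\phi_k(r)$. By Jensen's inequality,
$$v\Bigl(\sum_jz_j\Bigr)\ge\psi\Bigl(\frac1k\sum_jkz_j\Bigr)\ge\frac1k\sum_j\psi(kz_j)\ge\frac1k\sum_j\phi_k(z_j).\qquad\square$$

**Lemma 2.** *$V$ has a unique minimizer $a$, and $a>b$. The function $F=u+\sum_{k=2}^m\phi_k-e_0$ is continuous on $X$ and tends to $\infty$ at both ends of $X$, and $e^{-F}$ is integrable. Moreover,*
$$F(r)\ge c\min\{(r-a)^2,1\}\quad\text{for some }c>0,\qquad F(r)=O((r-a)^2)\quad\text{as }r\to a.\tag{5}$$

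*Proof.* Let $f=u+\sum_{k=2}^m\phi_k$. By (4), $f-u$ is bounded and continuous. This gives the claims on continuity, limits and integrability.

On $(r_0,b]$ we have $V\ge f>u(z_{\max})\ge V(z_{\max})$, by (3) and (4). On $[b,\infty)$ we have $f=V$. There $V$ is $C^2$, since its series and the twice differentiated series converge uniformly. By (A1), $V$ is strictly increasing on $[z_{\max},\infty)$. On $[b,z_{\max}]$, (A3) and (A4) give
$$V''\ge v''(z_{\max})+\sum_{k\ge2}k^2v''(kz_{\min})>0.$$
So $f$ and $V$ have the same unique minimizer $a\in(b,z_{\max}]$, and $f'(a)=0<f''(a)$. This proves (5). $\square$

## 3. The rate function

Fix $S\in\{\mathbb N,\mathbb Z\}$ and write $H=H_S$. Windows are now subsets of $S$.

**Lemma 3.** *The functional (2) has an $\ell^2$-continuous extension to $\mathcal D$. Extended by $\infty$ outside $\mathcal D$, it has compact sublevel sets in the product topology, and*
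$$H(z)\ge\sum_{j\in S}F(z_j)-C_1\qquad(z\in X^S).\tag{6}$$
*In particular $H$ attains its minimum. For $S=\mathbb Z$ the minimum is $0$.*

*Proof.* For a window $I$ of length $k$, let $J_I(z)=v(z_I)-\frac1k\sum_{j\in I}\phi_k(z_j)$. We claim that
$$0\le J_I(z)\le Ck^{-s}\sum_{j\in I}(z_j-a)^2.\tag{7}$$
The lower bound is Lemma 1. If $z_j<b$ for some $j\in I$, the upper bound follows from (1), (4) and $a>b$. Otherwise $\phi_k(z_j)=v(kz_j)$ for all $j\in I$. Let $R$ be the remainder in the first-order Taylor expansion of $v$ at $ka$. By (A3) and (A4), $-Ck^{-s-2}(t-ka)^2\le R(t)\le0$ for $t\ge kb$. The affine terms cancel in $J_I$, so $J_I=R(z_I)-\frac1k\sum_{j\in I}R(kz_j)$, and (7) follows.

For $2\le k\le m$, a site $j$ lies in $k$ windows of length $k$ if $S=\mathbb Z$, and in $\min\{j,k\}$ of them if $S=\mathbb N$. Since $\phi_k(a)=v(ka)$, regrouping (2) gives
$$H(z)=\sum_{j\in S}F(z_j)+\sum_IJ_I(z)+H_\partial(z)\tag{8}$$
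on $\mathcal D_0$. Here $H_\partial=0$ for $S=\mathbb Z$, while for $S=\mathbb N$,
$$H_\partial(z)=-\sum_{k=2}^m\sum_{j=1}^{k-1}\Bigl(1-\frac jk\Bigr)\bigl(\phi_k(z_j)-\phi_k(a)\bigr).$$
By (4) and $s>2$, this series converges uniformly. So $H_\partial$ is bounded and continuous on $X^S$ in the product topology.

Use (8) to define $H$ on all of $X^S$. The terms $F(z_j)$ and $J_I(z)$ are nonnegative and continuous. Hence $H$ is lower semicontinuous and satisfies (6), and $H_{\mathbb Z}\ge0=H_{\mathbb Z}(\mathbf a)$. The set $\{H\le\lambda\}$ is a closed subset of the compact set $\{F\le\lambda+C_1\}^S$, so it is compact. By (5) and (6), $H=\infty$ outside $\mathcal D$.

It remains to show that (8) is finite and $\ell^2$-continuous on $\mathcal D$. Let $z^n\to z$ in $\mathcal D$ for the $\ell^2$-metric. After passing to a subsequence, $\sum_n\|z^n-z\|_2<\infty$, so $|z^n_j-a|\le y_j$ for some $y\in\ell^2$. By (5), $F(z_j^n)\le Cy_j^2$ for all $j$ outside a fixed finite set. By (7), $J_I(z^n)\le C|I|^{-s}\sum_{j\in I}y_j^2$. These bounds are summable because $\sum_kk^{1-s}<\infty$. Dominated convergence gives $H(z^n)\to H(z)<\infty$. $\square$

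## 4. Boundary conditions

Put $\bar X=[r_0,\infty]$ and $v(\infty)=0$, so that an infinite spacing represents a free end. For a finite interval $\Lambda\subset S$, $x\in X^\Lambda$ and $\omega\in\bar X^S$, let $x\omega$ equal $x$ on $\Lambda$ and $\omega$ elsewhere. Put
$$E_\Lambda(x\mid\omega)=\sum_{j\in\Lambda}u(x_j)+\sum_{I\cap\Lambda\ne\emptyset}v\bigl((x\omega)_I\bigr).$$
Let $\gamma_\Lambda^\omega$ be the law of $x\omega$ when $x$ has density proportional to $e^{-\beta E_\Lambda(x\mid\omega)}$. A probability measure $P$ on $\bar X^S$ is *Gibbs* if $P=\int\gamma_\Lambda^\omega\,P(d\omega)$ for every $\Lambda$. Such a measure is carried by $X^S$.

**Lemma 4.** *For all $\beta$, all $\Lambda$, and all events $A$ depending only on the coordinates in $\Lambda$, the bounds*
$$e^{-\beta\theta}\gamma_\Lambda^{\mathbf a}(A)\le\gamma_\Lambda^\omega(A)\le e^{\beta\theta}\gamma_\Lambda^{\mathbf a}(A)$$
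*hold in the following two cases.*

*(a) $\theta$ is a suitable constant $C_2$, and $\omega$ is arbitrary.*

*(b) $\theta=\varepsilon>0$ is arbitrary, and $|\omega_j-a|\le\delta$ at all sites of $S\setminus\Lambda$ within distance $\ell$ of $\Lambda$. Here $\ell\in\mathbb N$ and $\delta\in(0,1)$ depend on $\varepsilon$, but not on $\Lambda$ or $\beta$.*

*Proof.* It suffices to show $|E_\Lambda(x\mid\omega)-E_\Lambda(x\mid\mathbf a)|\le\theta/2$. Only windows crossing an end of $\Lambda$ contribute, and at most $2k$ of them have length $k$. By (1), their total contribution is at most $C\sum_kk^{1-s}$. This proves (a).

For (b), choose $\ell$ so that the lengths $k>\ell$ contribute at most $\varepsilon/4$. At most $2\ell^2$ windows remain, and in each the argument of $v$ changes by at most $\ell\delta$. By uniform continuity, they contribute at most $\varepsilon/4$ if $\delta$ is small. $\square$

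**Lemma 5.** *For each $\beta>0$ there is exactly one Gibbs measure $P_\beta$. The limits $\nu_\beta$ and $\mu_\beta$ exist, and they equal $P_\beta$ for $S=\mathbb N$ and $S=\mathbb Z$, respectively.*

*Proof.* The finite chain, placed on an interval $\Lambda'$ and padded with infinite spacings, has law $\gamma_{\Lambda'}^\infty$. This law satisfies the Gibbs equation for every $\Lambda\subset\Lambda'$. The space $\bar X^S$ is compact and metrizable, and $\omega\mapsto\gamma_\Lambda^\omega$ is weakly continuous by (1) and dominated convergence. So, as $\Lambda'$ exhausts $S$, weak limit points exist and are Gibbs.

By Lemma 4(a), any two Gibbs measures satisfy $P\le e^{2\beta C_2}P'$ on cylinder events, and hence on all events. Let $K\ge1$ be the least constant such that $P\le KP'$ for all pairs. Suppose $K>1$. For any pair, $P''=(KP'-P)/(K-1)$ is again Gibbs. The inequality $P\le KP''$ rearranges to $P\le\frac{K^2}{2K-1}P'$, which contradicts minimality.

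Thus $K=1$, the Gibbs measure is unique, and $\gamma_{\Lambda'}^\infty\to P_\beta$ weakly on $\bar X^S$. Since $P_\beta(X^S)=1$, the finite-dimensional marginals also converge weakly on $\mathbb R_+^k$. $\square$

## 5. Proof of Theorem 1

The rate functions are good by Lemma 3. Since $P_\beta(X^S)=1$ and $H=\infty$ outside $X^S$, we may work in $X^S$. With $h=\min H$, we must show
$$\liminf_{\beta\to\infty}\tfrac1\beta\log P_\beta(O)\ge h-\inf_OH,\qquad\limsup_{\beta\to\infty}\tfrac1\beta\log P_\beta(\Gamma)\le h-\inf_\Gamma H\tag{9}$$
for open $O$ and closed $\Gamma$. Fix $\varepsilon,M>0$, and take $\ell,\delta$ from Lemma 4(b).

**Step 1: clamped finite chains.** For $i\ge1$ let
$$\Lambda_i=S\cap[-i\ell,i\ell],\qquad D_i=\{z\in X^S:z_j=a\text{ for }j\notin\Lambda_i\},\qquad h_i=\inf_{D_i}H.$$
Then $h_i\le H(\mathbf a)=0$, and $h_i\downarrow h$ by $\ell^2$-continuity.

The measure $\pi_i=\gamma_{\Lambda_i}^{\mathbf a}$ has density proportional to $e^{-\beta H}$ on the finite-dimensional set $D_i$. There $H$ is continuous, and $e^{-H}$ is integrable by (6). For every Borel set $A$, and every neighbourhood $O$ of a point $z\in D_i$, Laplace's method gives
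$$\limsup_{\beta\to\infty}\tfrac1\beta\log\pi_i(A)\le h_i-\inf_AH,\qquad\liminf_{\beta\to\infty}\tfrac1\beta\log\pi_i(O)\ge h_i-H(z).\tag{10}$$
Indeed, for the first bound use $\int_{A\cap D_i}e^{-\beta H}\le e^{-(\beta-1)\inf_AH}\int_{D_i}e^{-H}$. For the second, integrate over a small ball around $z$. The same two estimates show that the normalizing constant is $e^{-\beta h_i+o(\beta)}$.

**Step 2: some layer is almost crystalline.** Let
$$G_i=\{z:|z_j-a|\le\delta\text{ for all }j\in\Lambda_{i+1}\setminus\Lambda_i\}.$$
Choose $q\in\mathbb N$ with $qc\delta^2>M+C_1+C_2$. Fix any $n\ge1$, and from now on let $i$ range over $n,\dots,n+q-1$.

The event $B=\bigcap_iG_i^c$ depends only on the coordinates in $\Lambda_{n+q}$. On $B$, at least $q$ spacings differ from $a$ by more than $\delta$, so $H\ge qc\delta^2-C_1$ by (5) and (6). Lemma 4(a) and (10) give, for large $\beta$,
$$P_\beta(B)\le e^{\beta C_2}\pi_{n+q}(B)\le e^{-\beta M}\le\tfrac12.\tag{11}$$

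**Step 3: conditioning on that layer.** Let $A$ depend only on the coordinates in $\Lambda_n$. The event $G_i$ depends only on coordinates outside $\Lambda_i$, so
$$P_\beta(A\cap G_i)=\int_{G_i}\gamma_{\Lambda_i}^\omega(A)\,P_\beta(d\omega).$$
By Lemma 4(b), this is within a factor $e^{\beta\varepsilon}$ of $\pi_i(A)P_\beta(G_i)$. Also
$$\frac1q\sum_iP_\beta(A\cap G_i)\le P_\beta(A)\le\sum_iP_\beta(A\cap G_i)+P_\beta(B),$$
and $\frac12\le\sum_iP_\beta(G_i)\le q$ by (11). Therefore, for large $\beta$,
$$\frac{e^{-\beta\varepsilon}}{2q}\min_i\pi_i(A)\ \le\ P_\beta(A)\ \le\ q\,e^{\beta\varepsilon}\max_i\pi_i(A)+e^{-\beta M}.\tag{12}$$

**Step 4: the lower bound.** Let $O$ be open and $z\in O\cap\mathcal D_0$. Choose an open cylinder set $A$ with $z\in A\subset O$. Take $n$ so large that $z\in D_n$ and $A$ depends only on the coordinates in $\Lambda_n$. By (10) and (12),
$$\liminf_{\beta\to\infty}\tfrac1\beta\log P_\beta(O)\ge h-H(z)-\varepsilon.$$
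Here $\varepsilon$ is arbitrary. For $z\in O\cap\mathcal D$, replace the distant coordinates of $z$ by $a$. These truncations eventually lie in $O\cap\mathcal D_0$, and their energies tend to $H(z)$ by Lemma 3. This proves the first half of (9).

**Step 5: the upper bound.** Let $A$ be any cylinder event. For all large $n$, (10) and (12) give
$$\limsup_{\beta\to\infty}\tfrac1\beta\log P_\beta(A)\le\max\{\varepsilon+h_n-\inf_AH,\ -M\}.$$
Letting $n\to\infty$, and then $\varepsilon\to0$ and $M\to\infty$, bounds the left side by $h-\inf_AH$.

Now let $\Gamma$ be closed and $\lambda<\inf_\Gamma H$. The compact set $\{H\le\lambda\}$ is covered by finitely many open cylinder sets disjoint from $\Gamma$. The complement $A$ of their union is a cylinder event with $\Gamma\subset A$ and $\inf_AH\ge\lambda$. Hence $\limsup\frac1\beta\log P_\beta(\Gamma)\le h-\lambda$. Letting $\lambda\uparrow\inf_\Gamma H$ proves the second half of (9). $\blacksquare$

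## 6. Proof of Theorem 2

Let $W(z)=\sum_{I\supset\{0,1\}}v(z_I)$ be the interaction across a cut. By (1), $W$ is bounded and continuous on $\bar X^{\mathbb Z}$. Put $\sigma=2\min H_{\mathbb N}-W(\mathbf a)$. Since $W(\mathbf a)=\sum_{k=1}^m(k-1)v(ka)$, the claimed value of $e_{\rm surf}$ is $\sigma-e_0$.

**Zero temperature.** For a word $x\in X^n$, put $U(x)=\mathcal E_{n+1}(x)-ne_0$, and let $\bar x$ be its reversal. Juxtaposition now denotes concatenation. Write $W(x\mid y)$ for the value of $W$ with $x$ to the left of the cut and $y$ to the right, finite words being padded with $\infty$. Sorting the windows in (2) by their left endpoints gives
$$H_{\mathbb N}(x\mathbf a)=U(x)+W(x\mid\mathbf a).\tag{13}$$
Since $U(x\bar y)=U(x)+U(y)+W(x\mid\bar y)$, it follows that
$$U(x\bar y)=H_{\mathbb N}(x\mathbf a)+H_{\mathbb N}(y\mathbf a)+W(x\mid\bar y)-W(x\mid\mathbf a)-W(y\mid\mathbf a).\tag{14}$$
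Given $\varepsilon>0$, continuity of $W$ provides $\ell$ and $\delta$ with the following property. If the last $\ell$ letters of both $x$ and $y$ are within $\delta$ of $a$, then each $W$-term in (14) is within $\varepsilon$ of $W(\mathbf a)$.

Taking $x$ and $y$ to be long initial segments of a minimizer of $H_{\mathbb N}$ gives $\limsup_n\inf_{X^n}U\le\sigma$.

Conversely, let $z\in X^n$ satisfy $U(z)\le\sigma+1$. By (13), (6) and (5), the number of letters with $|z_j-a|>\delta$ is bounded independently of $n$. So for large $n$ there are $2\ell$ consecutive letters within $\delta$ of $a$. Cutting in their middle and using (14) gives $U(z)\ge\sigma-3\varepsilon$. Thus $\inf_{X^n}U\to\sigma$, that is, $e_{\rm surf}=\sigma-e_0$.

**Fixed temperature.** Put $L_n=-\beta^{-1}\log Q_{n+1}(\beta)$. By the proof of Lemma 5, as $n,n'\to\infty$,
$$L_n+L_{n'}-L_{n+n'}=-\tfrac1\beta\log\int e^{\beta W}d\gamma_{[1-n,n']}^\infty\ \longrightarrow\ \sigma_\beta:=-\tfrac1\beta\log\int e^{\beta W}d\mu_\beta.$$
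Put $d_n=L_n-\sigma_\beta$ and $\eta_n=\sup_{n'\ge n}|d_n+d_{n'}-d_{n+n'}|$. Then $\eta_n\to0$ and $\eta_n\le2\|W\|_\infty$. Induction on $k$ gives $|d_{kn}-kd_n|\le k\eta_n$, that is,
$$\Bigl|\frac{d_{kn}}{kn}-\frac{d_n}n\Bigr|\le\frac{\eta_n}n.$$
Exchanging $k$ and $n$ shows that $d_n/n$ is a Cauchy sequence. Its limit is $g(\beta)$. Letting $k\to\infty$ gives
$$|L_n-\sigma_\beta-ng(\beta)|\le\eta_n.\tag{15}$$
Hence $g_{\rm surf}(\beta)$ exists and equals $\sigma_\beta-g(\beta)$.

**The limit $\beta\to\infty$.** By (15), $|g(\beta)-L_n/n|\le3\|W\|_\infty/n$ for all $\beta$. For fixed $n$, Laplace's method gives $L_n\to\inf\mathcal E_{n+1}$, and we showed that $\inf\mathcal E_{n+1}=ne_0+O(1)$. Thus $g(\beta)\to e_0$.

Varadhan's lemma [9, Theorem 4.3.1] states that a large deviation principle with good rate function $\mathcal I$ implies $-\frac1\beta\log\int e^{\beta W}dP_\beta\to\inf(\mathcal I-W)$ for bounded continuous $W$. So Theorem 1 gives $\sigma_\beta\to\inf(H_{\mathbb Z}-W)$. By (2),
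$$H_{\mathbb Z}(z)-W(z)=H_{\mathbb N}(z_1,z_2,\dots)+H_{\mathbb N}(z_0,z_{-1},\dots)-W(\mathbf a)$$
on $\mathcal D_0$, and hence on $\mathcal D$ by continuity. The infimum is therefore $\sigma$, and $g_{\rm surf}(\beta)\to\sigma-e_0=e_{\rm surf}$. $\blacksquare$
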